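\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Lo}{\otimes^{\mathbb L}}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The level of a pull-back]
{An upper bound of the cochain type level without formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E45, 18G80, 55R20, 13D05}
\keywords{Level, pull-back fibration, polynomial cohomology, shuffle map}

\begin{abstract}
We give a short proof of Kuribayashi's upper bound for the cochain type
level of a pull-back fibration. The cochains of the pull-back are shown to be
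extended from a differential graded algebra with polynomial cohomology, and the
bound is then Hilbert's syzygy theorem. The two cases of the theorem are handled
by one argument, which does not need the hypothesis of relative formalizability.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{level} of a differential graded (DG) module, due to Avramov, Buchweitz,
Iyengar and Miller \cite{ABIM}, counts the layers of finite free modules from which
the module can be assembled. Kuribayashi \cite{K2} applied it to singular cochains
and obtained the \emph{cochain type level} of one space over another. The main
theorem of \cite{K1}, Theorem 2.2 there, concerns the pull-back of a fibration
$q:E\to B$ along a map $\varphi:X\to B$, where $B$ has polynomial cohomology. It
bounds the level over $X$ by $m-\dim\Gamma+1$. Here $m$ is a number of polynomial
generators and $\Gamma$ is a space of generators killed by $\varphi^*$.

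The proof in \cite{K1} has two stages. First the pair $(q,\varphi)$ is assumed to be
\emph{relatively formalizable}, so that the reduction theorem
\cite[Theorem 2.5]{K2} replaces all three cochain algebras by their cohomology. That
theorem rests on $TV$-models and on homotopies between maps of DG algebras. Then a
Koszul resolution is written down for each of the two cases of the theorem and is
filtered, and the description of levels by semi-free filtrations
\cite[Theorem 4.2]{ABIM} is applied.

We replace both stages by one observation: the cochains of the pull-back are obtained
by extension of scalars from a perfect module over a DG algebra whose cohomology is
polynomial on $m-\dim\Gamma$ generators. Over such an algebra \emph{every} perfect
module has level at most $m-\dim\Gamma+1$, so there is no resolution to compute. The
algebra is an explicit fibre product, and all diagrams of DG algebras commute
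strictly. Beyond the basic properties of derived tensor products, we use only the
theorems of Eilenberg--Zilber and Eilenberg--Moore and Hilbert's syzygy theorem.
Since formalizability never enters, the result is stronger than the original one.

Two of the ideas are borrowed. Lemma \ref{lem:syzygy} is essentially a special case of
\cite[Theorem 5.5]{ABIM}, and a form of it appears as \cite[Lemma 7.1]{K1}; we
include its proof. In Lemma \ref{lem:model} we make cocycles commute by putting
them in different tensor factors, and then return along the diagonal. This device
goes back to Stasheff and Halperin \cite{SH} and Munkholm \cite{Mu}, who carry it out
with strongly homotopy multiplicative maps; see Franz \cite[Section 11]{Fr} for a
recent treatment that includes naturality. Our fibre product is an elementary
substitute for those maps. Related upper bounds are given in \cite{K3} for the
diagonal of a classifying space and in \cite{LS} for Koszul objects. We do not use
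them.

\section{The cochain type level and the main theorem}

Let $\K$ be a field of any characteristic. We write $C_*(-)$ and $C^*(-)$ for
normalized singular chains and cochains with coefficients in $\K$. A
\emph{polynomial algebra} has finitely many homogeneous generators of positive
degree, and these degrees are even unless $\K$ has characteristic $2$. As in
\cite{K1}, the indecomposables $QP$ of a polynomial algebra $P$ are viewed as a graded
subspace of $P$. Any choice of this subspace is allowed.

Let $A$ be a DG algebra and $\D(A)$ the derived category of right DG $A$-modules. Let
$\mathcal F_0$ consist of the zero objects and $\mathcal F_1$ of the objects
isomorphic to finite direct sums of shifts of $A$. For $n\geq 2$, let $\mathcal F_n$
consist of the objects $M$ in a triangle
\[
F\to M\to M'\to \Sigma F,\qquad F\in\mathcal F_1,\quad M'\in\mathcal F_{n-1}.
\]
Then $\level_{\D(A)}(M)$ is the least $n$ such that $M$ is a retract of an object of
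$\mathcal F_n$, and is $\infty$ if there is no such $n$. We call $M$ \emph{perfect} if
its level is finite. For a space $Y$ over $X$, one writes $\level_{\D(C^*(X))}(Y)$
for the level of $C^*(Y)$.

In the theorem, $E$, $B$ and $X$ are connected spaces of the homotopy type of CW
complexes, with finite dimensional cohomology in each degree.

\begin{thm}\label{thm:main}
Consider a pull-back diagram
\[
\xymatrix@C25pt@R18pt{
E_\varphi \ar[r]\ar[d] & E\ar[d]^{q}\\
X\ar[r]^{\varphi} & B}
\]
where $q$ is a fibration and $B$ is simply-connected. Assume one of the following.
\begin{enumerate}
\item[(i)] $H^*(B)$ is a polynomial algebra on $m$ generators, and $H^*(E)$ is a
finitely generated $H^*(B)$-module. Put $\Gamma=\Ker\varphi^*\cap QH^*(B)$.
\item[(ii)] There are homotopy equivalences $e:E\to B'$ and $h:B\to B'\times B'$ with
$hq\simeq\Delta e$, where $\Delta$ is the diagonal, and $H^*(B')$ is a polynomial
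algebra on $m$ generators. Put
$\Gamma=\Ker(\Delta^*|_{QH^*(B'\times B')})\cap\Ker(h\varphi)^*$.
\end{enumerate}
Then
\[
\level_{\D(C^*(X))}(E_\varphi)\leq m-\dim\Gamma+1 .
\]
If $\varphi^*$ vanishes in positive degrees, the level equals $1$.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 2.2]{K1}. Relative formalizability,
which is assumed there, includes by definition that $B$ is simply-connected.
Condition (ii) is unchanged. Condition (i) of \cite{K1} asks that
$\Tor^\Lambda_*(H^*(E),\K)$ be finite dimensional, where $\Lambda$ is the subalgebra
generated by $\Gamma$. In that case $H^*(E)\otimes_\Lambda\K$ is finite dimensional.
By the graded Nakayama lemma, $H^*(E)$ is finitely generated over $\Lambda$, and
hence over $H^*(B)$.
\end{rem}

Section 3 states the classical facts we need and proves the algebraic bound. Theorem
\ref{thm:main} is proved in Section 4, and Section 5 gives two examples.

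\section{Preliminaries}

\noindent\emph{Extension of scalars} (see \cite{Ke} and \cite[\S6]{FHT}).
For a morphism $A\to A'$ of DG algebras, the functor $-\Lo_AA'$ is exact and takes
$A$ to $A'$. It therefore preserves the classes $\mathcal F_n$ and retracts, so that
\begin{equation}\label{eq:base}
\level_{\D(A')}(M\Lo_AA')\leq\level_{\D(A)}(M).
\end{equation}
Extension of scalars is transitive. If $A\to A'$ is a quasi-isomorphism, then so is
$M\Lo_AN\to M\Lo_{A'}N$ for any right $A'$-module $M$ and left $A'$-module $N$.

\medskip
\noindent\emph{The Eilenberg--Moore theorem} (\cite{EM}, \cite[Theorem 3.2]{Sm}).
For the pull-back of a fibration over a simply-connected base, with spaces as in
Section 2, the cup product induces a quasi-isomorphism of right $C^*(X)$-modules
\begin{equation}\label{eq:EM}
C^*(E)\Lo_{C^*(B)}C^*(X)\xrightarrow{\ \simeq\ }C^*(E_\varphi).
\end{equation}

\noindent\emph{The Eilenberg--Zilber theorem} (\cite[\S2]{EML}, \cite[\S17]{EM}).
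The shuffle map $C_*(Y)^{\otimes m}\to C_*(Y^m)$ is a natural morphism of DG
coalgebras. It is a chain homotopy equivalence, and the Alexander--Whitney map is a
left inverse to it. Put $V(Y)=\Hom(C_*(Y)^{\otimes m},\K)$. We thus have natural
morphisms of DG algebras
\begin{equation}\label{eq:EZ}
C^*(Y)^{\otimes m}\xrightarrow{\ \kappa\ }V(Y)\xleftarrow{\ \nabla\ }
C^*(Y^m)\xrightarrow{\ \delta^*\ }C^*(Y).
\end{equation}
Here $\kappa$ is the canonical map, $\delta:Y\to Y^m$ is the diagonal, and the dual
$\nabla$ of the shuffle map is a \emph{surjective quasi-isomorphism}. For the $i$th
projection $p_i:Y^m\to Y$, the formula for the shuffle map gives
$\nabla(p_i^*c)=\kappa(1\otimes\cdots\otimes c\otimes\cdots\otimes1)$, with $c$ in the
$i$th place.

\begin{lem}\label{lem:syzygy}
Let $A$ be a DG algebra such that $H(A)$ is a polynomial algebra on $n$ generators. A
DG $A$-module $M$ is perfect if and only if $H(M)$ is finitely generated over $H(A)$,
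and then $\level_{\D(A)}(M)\leq n+1$.
\end{lem}

\begin{proof}
Since $H(A)$ is noetherian, finite generation of cohomology passes to cones and
retracts. So it holds for perfect modules.

Conversely, let $H(M)$ be finitely generated. By Hilbert's syzygy theorem it has a
resolution $0\to P_p\to\cdots\to P_0\to H(M)\to0$ by finitely generated graded free
modules, with $p\leq n$. We show $M\in\mathcal F_{p+1}$ by induction on $p$. Choosing
cocycles for the images of a basis of $P_0$, we realize $P_0\to H(M)$ by a morphism
$F\to M$ with $F\in\mathcal F_1$. If $p=0$, it is an isomorphism in $\D(A)$. Otherwise
the cohomology of its cone $M'$ is a shift of $\Ker(P_0\to H(M))$, which has such a
resolution of length $p-1$. Hence $M'\in\mathcal F_p$ and $M\in\mathcal F_{p+1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{lem}\label{lem:model}
Let $R=\K[x_1,\dots,x_m]$ be a polynomial algebra, and let $c_i\in C^*(B)$ be cocycles
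with $\deg c_i=\deg x_i$. There are a DG algebra $A$ with $H(A)=R$ and a morphism
$\theta:A\to C^*(B)$ with $H(\theta)(x_i)=[c_i]$ which have the following property.
If a map $f:Y\to B$ satisfies $f^*c_1=\cdots=f^*c_t=0$, then there is a commutative
square of DG algebras
\[
\xymatrix@C25pt@R18pt{
A\ar[r]^-{\theta}\ar[d] & C^*(B)\ar[d]^{f^*}\\
A_Y\ar[r] & C^*(Y)}
\]
in which $H(A)\to H(A_Y)$ is the projection $R\to R/(x_1,\dots,x_t)$.
\end{lem}

\begin{proof}
Give $R=\K[x_1]\otimes\cdots\otimes\K[x_m]$ the zero differential. Let $f$ and $t$ be
as in the statement. The tensor product of the morphisms $\K[x_i]\to C^*(Y)$,
$x_i\mapsto f^*c_i$, followed by $\kappa$, kills $x_1,\dots,x_t$. So it defines a
morphism of DG algebras $\rho:R/(x_1,\dots,x_t)\to V(Y)$. Form the fibre product
\[
A_Y=\{(r,w)\in R/(x_1,\dots,x_t)\times C^*(Y^m)\mid \rho(r)=\nabla(w)\},
\]
and map it to $C^*(Y)$ by $(r,w)\mapsto\delta^*w$. The projection $(r,w)\mapsto r$ is
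surjective because $\nabla$ is, and its kernel $\Ker\nabla$ is acyclic. It therefore
identifies $H(A_Y)$ with $R/(x_1,\dots,x_t)$.

Let $\theta:A\to C^*(B)$ be the case $f=\mathrm{id}_B$, $t=0$ of this construction.
The cocycle $(x_i,p_i^*c_i)$ of $A$ represents $x_i$, and $\theta$ sends it to $c_i$.
Finally, define $A\to A_Y$ by $(r,w)\mapsto(\bar r,(f^m)^*w)$, where $\bar r$ is the
residue class of $r$. By the naturality of \eqref{eq:EZ}, this is well defined and the
square commutes.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}
Put $s=\dim\Gamma$.

\smallskip
\noindent\emph{Step 1: generators.}
There is a polynomial subalgebra $R=\K[u_1,\dots,u_m]$ of $H^*(B)$, over which
$H^*(B)$ is free, such that $\varphi^*u_1=\cdots=\varphi^*u_s=0$ and, in the
respective cases,
\begin{enumerate}
\item[(i$'$)] $R=H^*(B)$, and $H^*(E)$ is finitely generated over $R$;
\item[(ii$'$)] $q^*$ induces an isomorphism $\K\otimes_RH^*(B)\cong H^*(E)$.
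\end{enumerate}
In case (i), extend a homogeneous basis of $\Gamma$ to one of $QH^*(B)$. In case (ii),
write $H^*(B')=\K[z_1,\dots,z_m]$. Modulo decomposables, $\Gamma$ embeds in the span
of the classes $z_j\otimes1-1\otimes z_j$. Extend a homogeneous basis $v_1,\dots,v_s$
of $\Gamma$ by some of these classes to a basis $v_1,\dots,v_m$ of that span. The
$v_i$ and the $z_j\otimes1$ are then polynomial generators of $H^*(B'\times B')$, and
$\Delta^*$ sends them to $0$ and $z_j$, respectively. Take $u_i=h^*v_i$.

\smallskip
\noindent\emph{Step 2: cocycles.}
From now on we use only the left-hand side of \eqref{eq:EM}. Up to quasi-isomorphism,
it is unchanged if we replace $B$ by the mapping cylinder of
$(q,\varphi):E\sqcup X\to B$. So we may assume that $q$ and $\varphi$ are inclusions of
disjoint subspaces, and then $C^*(B)\to C^*(E)\times C^*(X)$ is surjective. After
subtracting coboundaries, we can thus represent the $u_i$ by cocycles $c_i$ such that
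$\varphi^*c_i=0$ for $i\leq s$ and, in case (ii$'$), also $q^*c_i=0$ for all $i$.

Lemma \ref{lem:model} gives $\theta:A\to C^*(B)$ with $H(A)=R$, and a factorization
\[
A\to A_X\to C^*(X),\qquad H(A_X)=\K[u_{s+1},\dots,u_m],
\]
of $\varphi^*\theta$. In case (ii$'$) it also gives a factorization
$A\to A_E\to C^*(E)$ of $q^*\theta$ with $H(A_E)=\K$.

\smallskip
\noindent\emph{Step 3: the bound.}
Let $N$ be the DG $A$-module $C^*(E)$ in case (i$'$), and $A_E$ in case (ii$'$). In both
cases $N$ is perfect by Lemma \ref{lem:syzygy}, and it comes with an $A$-linear map
$N\to C^*(E)$ which induces an isomorphism $H(N)\otimes_RH^*(B)\cong H^*(E)$.
Cocycles representing an $R$-basis of $H^*(B)$ give a quasi-isomorphism of left
$A$-modules from a direct sum of shifts of $A$ to $C^*(B)$. Hence
$H(N\Lo_AC^*(B))=H(N)\otimes_RH^*(B)$, and $N\Lo_AC^*(B)\to C^*(E)$ is an isomorphism
in $\D(C^*(B))$. By \eqref{eq:EM} and transitivity, we have in $\D(C^*(X))$
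\[
C^*(E_\varphi)\cong N\Lo_AC^*(X)\cong (N\Lo_AA_X)\Lo_{A_X}C^*(X).
\]
The $A_X$-module $N\Lo_AA_X$ is perfect by \eqref{eq:base}. Since $H(A_X)$ is
polynomial on $m-s$ generators, Lemma \ref{lem:syzygy} shows that its level is at most
$m-s+1$. A second application of \eqref{eq:base} gives
\[
\level_{\D(C^*(X))}(E_\varphi)\leq m-s+1 .
\]

If $\varphi^*$ vanishes in positive degrees, then $s=m$, provided that in case (ii) we
take the indecomposables spanned by the $z_j\otimes1$ and $1\otimes z_j$. So the level
is at most $1$. It is not $0$, because $H^0(E_\varphi)\neq0$. \hfill\qed

\section{Examples}

In both examples $X$ is any space as in Section 2. It need not be formal or
simply-connected, and no condition is placed on Steenrod operations in
characteristic $2$.

\begin{ex}
Let $G$ be a connected Lie group with $H^*(BG)=\K[u_1,\dots,u_m]$, and let $P\to X$ be
a principal $G$-bundle with classifying map $\varphi$. Case (i) with $E=EG$ gives
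\[
\level_{\D(C^*(X))}(P)\leq 1+\#\{i\mid\varphi^*u_i\neq0\}.
\]
If $X$ is a sphere, then $\Gamma$ has codimension at most one in $QH^*(BG)$, so the
level is at most $2$. For $S^4$ this is the estimate discussed in
\cite[Remark 2.4]{K1}.
\end{ex}

\begin{ex}
Let $B'$ be a simply-connected CW complex with $H^*(B')=\K[z_1,\dots,z_m]$, and let
$f,g:X\to B'$ be maps. Let $P(f,g)$ be the space of pairs $(x,\gamma)$, where $\gamma$
is a path from $f(x)$ to $g(x)$. Case (ii) gives
\[
\level_{\D(C^*(X))}(P(f,g))\leq 1+\#\{j\mid f^*z_j\neq g^*z_j\}.
\]
In particular, the free loop space of $B'$ has level $1$ over $B'$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ABIM} L. L. Avramov, R.-O. Buchweitz, S. B. Iyengar and C. Miller,
Homology of perfect complexes, Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem{EML} S. Eilenberg and S. Mac Lane, On the groups $H(\Pi,n)$, II,
Ann. of Math. \textbf{60} (1954), 49--139.

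\bibitem{EM} S. Eilenberg and J. C. Moore, Homology and fibrations I,
Comment. Math. Helv. \textbf{40} (1966), 199--236.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, Rational Homotopy Theory,
Graduate Texts in Mathematics \textbf{205}, Springer, 2001.

\bibitem{Fr} M. Franz, The cohomology rings of homogeneous spaces, arXiv:1907.04777.

\bibitem{Ke} B. Keller, Deriving DG categories,
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{K1} K. Kuribayashi, Upper and lower bounds of the (co)chain type level of a
space, arXiv:1006.2669.

\bibitem{K2} K. Kuribayashi, On the levels of maps and topological realization of
objects in a triangulated category, arXiv:1102.3271.

\bibitem{K3} K. Kuribayashi, The ghost length and duality on the chain and cochain
type levels, arXiv:1108.3890.

\bibitem{LS} J. C. Letz and M. Stephan, Generation time for biexact functors and
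Koszul objects in triangulated categories, arXiv:2403.00695.

\bibitem{Mu} H. J. Munkholm, The Eilenberg--Moore spectral sequence and strongly
homotopy multiplicative maps, J. Pure Appl. Algebra \textbf{5} (1974), 1--50.

\bibitem{Sm} L. Smith, Homological algebra and the Eilenberg--Moore spectral sequence,
Trans. Amer. Math. Soc. \textbf{129} (1967), 58--93.

\bibitem{SH} J. Stasheff and S. Halperin, Differential algebra in its own rite,
Proc. Adv. Study Inst. on Algebraic Topology (Aarhus, 1970), Vol. III, 567--577.

\end{thebibliography}

\end{document}
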